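\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sumh}{\mathop{{\sum}^{h}}_{k}}

\begin{document}

\title{A short proof of the quantum variance formula on the vertical geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zenz's asymptotic formula for the quantum variance of holomorphic Hecke cusp forms on the vertical geodesic. The kernel of the Hecke operators takes the place of the Petersson formula, and the off-diagonal is then estimated by the divisor bound. The error term improves from $K^{5/4+\eps}$ to $K^{1+\eps}$, and we correct the main term by a factor of $2$.
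\end{abstract}

\maketitle

\section{Introduction}
Let $H_k$ be a basis of Hecke cusp forms of even weight $k$ for $\SL_2(\mathbb Z)$, each scaled so that $y^k|f(z)|^2\,dxdy/y^2$ is a probability measure on $\SL_2(\mathbb Z)\backslash\mathbb H$. Holowinsky and Soundararajan \cite{HS10} proved that these measures tend to the uniform one as $k\to\infty$. This is the holomorphic case of the \textit{Quantum Unique Ergodicity} conjecture of Rudnick and Sarnak \cite{RS94}. Young predicted that equidistribution survives restriction to the imaginary axis. For $\psi\in C_c^\infty(\mathbb R^+)$ put
\[
\mu_f(\psi)=\int_0^\infty y^k|f(iy)|^2\psi(y)\frac{dy}{y},\qquad
\E(\psi)=\frac3\pi\int_0^\infty\psi(y)\frac{dy}{y}.
\]
\begin{conj}[{\cite[Conjecture 1.1]{You16}}]
For fixed $\psi$ and $f\in H_k$, one has $\mu_f(\psi)\to\E(\psi)$ as $k\to\infty$.
\end{conj}
On average over $f$ and $k$, the rate of convergence is measured by the \textit{quantum variance}
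\[
V(\psi_1,\psi_2)=\sum_{k\text{ even}}h\Big(\frac{k-1}{K}\Big)\sum_{f\in H_k}L(1,\sym^2f)\big(\mu_f(\psi_1)-\E(\psi_1)\big)\big(\mu_f(\psi_2)-\E(\psi_2)\big).
\]
Luo and Sarnak \cite{LS03,LS04} studied the corresponding sum for the whole modular surface. Zenz \cite[Theorem 1.2]{Zen21} obtained an asymptotic formula for $V(\psi_1,\psi_2)$ with error $O(K^{5/4+\eps})$. Sun and Zhang adapted his argument to weights in intervals of length $K^{9/10}$ \cite{SZ24}, and later proved an upper bound for Maass forms \cite{SZ26}. Both \cite{Zen21} and \cite{SZ24} use the Petersson formula, followed by a stationary phase analysis of sums of Kloosterman sums. We know of no other proof of the asymptotic formula.

We prove it here by counting integer matrices. Write
\[
\tilde\psi(s)=\int_0^\infty\psi(y^{-1})y^{s-1}dy,\qquad
B(\psi_1,\psi_2)=\frac1{2\pi i}\int_{(1)}\tilde\psi_1(-s)\tilde\psi_2(s)\zeta(1-s)\zeta(1+s)\,ds,
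\]
and let $\gamma$ be Euler's constant.

\begin{thm}\label{mainthm}
Let $h,\psi_1,\psi_2\in C_c^\infty(\mathbb R^+)$, with $\psi_\nu(y)=\psi_\nu(1/y)$ for $\nu=1,2$. For every $\eps>0$, as $K\to\infty$,
\begin{align*}
V(\psi_1,\psi_2)={}&\frac{\sqrt\pi}{4}K^{3/2}\int_0^\infty h(t)\sqrt t\,\Big[\tilde\psi_1(0)\tilde\psi_2(0)\Big(\frac{\log Kt}2+\frac{3\gamma}2-\log4\pi\Big)+2B(\psi_1,\psi_2)\Big]dt\\
&+O_{h,\psi_1,\psi_2,\eps}(K^{1+\eps}).
\end{align*}
\end{thm}

The hypotheses are those of \cite[Theorem 1.2]{Zen21}, and the error term is smaller. The main term is exactly \emph{twice} the one printed there, so the printed formula needs this correction. We locate the missing factor in Section \ref{compare}. For test functions of mean zero the theorem reads as follows.

\begin{cor}\label{maincor}
If in addition $\E(\psi_1)=\E(\psi_2)=0$, then
\[
V(\psi_1,\psi_2)=\frac{\sqrt\pi}{2}B(\psi_1,\psi_2)K^{3/2}\int_0^\infty h(t)\sqrt t\,dt+O(K^{1+\eps}).
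\]
\end{cor}

\section{Acknowledgements}
The theorem and the shape of its main term are due to Zenz. From \cite{Zen21}, which follows \cite{LS03,LS04} on this point, we take the use of the Fourier expansion and the Hecke relations to make $L(1,\sym^2f)\mu_f(\psi)$ linear in the Hecke eigenvalues. Our divisor argument extends the one in \cite[Lemma 5.4]{Zen21}, and our final residue is also computed there.

The Hecke kernel goes back to Petersson, and we use it in Zagier's form \cite{Zag76}. Its untwisted case, the Bergman kernel, was used to compute the first moment of the mass by Luo \cite{Luo03} on the surface and by Sun and Zhang \cite{SZ25} on geodesics. Counting matrices through their discriminant is familiar from Iwaniec and Sarnak \cite{IS95}. Passing from a fourth moment to pairs of matrices of equal determinant is an idea from the theta function methods of Nelson \cite{Nel16} and of Khayutin and Steiner \cite{KS20}. Identity \eqref{geometric} below can be seen as a variant in which one of the two matrices is diagonal.

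\section{Comparing the Petersson formula with the Hecke kernel}\label{compare}
In \cite{Zen21} both $\mu_f(\psi_1)$ and $\mu_f(\psi_2)$ are expanded in Hecke eigenvalues. The Kloosterman terms of the Petersson formula then carry part of the main term. Extracting it takes Poisson summation, two applications of stationary phase, the evaluation of a complete exponential sum and a fourfold contour integral. At the end, the result turns out to equal a piece of the diagonal.

We expand only $\mu_f(\psi_2)$. The sum of $\lambda_f(N)\mu_f(\psi_1)$ over $f$ is a sum over matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $N$, and the whole main term comes from $c=0$ or $b=0$. The substitution $y\mapsto1/y$ exchanges these two families. This accounts for the coincidence found by Zenz and removes all the steps just listed.

As for the constant, putting $u=t^2$ in \cite[Theorem 1.2]{Zen21} gives our main term with $\sqrt\pi/8$ in place of $\sqrt\pi/4$. Two normalizations explain the difference. After Lemma 5.2 of that paper both shifted convolution sums are restricted to positive shifts without being doubled, which loses a factor $4$. The trace formula of Lemma 5.3 there is stated with the weight $2h$ but applied with the weight $h$, which gains a factor $2$.

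\begin{remark}
Here is a heuristic check of the constant, which the proof does not use. Let $\psi$ be real, with $\psi(y)=\psi(1/y)$, $\E(\psi)=0$ and $\int\psi^2dy/y=1$. Model $y^{k/2}f(iy)$, for $y>1$, by a real Gaussian process with covariance $\frac3\pi\exp(-\frac k8\log^2(y/y'))$. Then $\mu_f(\psi)$ has variance about $72\pi^{-3/2}k^{-1/2}$. Multiplying by the average total weight $\zeta(2)^2k/12$ of $H_k$ (Lemma \ref{mass}) gives $\zeta(2)\sqrt{\pi k}$. Corollary \ref{maincor} corresponds to $B(\psi,\psi)\sqrt{\pi k}$ for each even $k$, where $B(\psi,\psi)=\frac1{2\pi}\int|\tilde\psi(it)\zeta(1+it)|^2dt$. The two agree when $|\zeta(1+it)|^2$ is replaced by its mean value $\zeta(2)$.
\end{remark}

\section{High Level Sketch}
The expansion of $\mu_f(\psi_2)$ involves $\lambda_f(mn)$, typically with $m,n\asymp K$ and $m-n\ll\sqrt K$. The kernel therefore leads to the equation $ad-bc=mn$, that is,
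\[
(a+d)^2-(m+n)^2=(a-d)^2-(m-n)^2+4bc,
\]
and each solution contributes $O(1)$. We ignore factors $K^\eps$ in this sketch. The decay of the kernel gives $a-d\ll\sqrt K$. Its oscillation gives $b,c\ll1$: we use the sum over $k$ if $bc\le0$, and the integral over $y$ if $bc>0$.

Only $O(K)$ choices remain for the variables on the right. If the two sides are nonzero, the divisor bound leaves $O(K)$ solutions. If they vanish and $bc\ne0$, then $a-d$ and $m-n$ are bounded, and again there are $O(K)$ solutions. What is left is a sum of size $K^{3/2}$ over triangular matrices with diagonal entries $\pm\{m,n\}$.

\section{Proof of Theorem \ref{mainthm}}
\subsection{Setup}
Throughout, $K$ is large, $\eps>0$ is small and $k\asymp K$ is an integer. Implied constants may depend on $h,\psi_1,\psi_2$ and on the parameters $\eps,\sigma,j,A$. We write $L_f=L(1,\sym^2f)$ and
\[
\sumh F(k)=\sum_{k\text{ even}}h\Big(\frac{k-1}K\Big)F(k),\qquad \Delta F(k)=F(k+1)-F(k),\qquad \rho_{m,n}=\frac{2\sqrt{mn}}{m+n}.
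\]

We quote the following classical facts. A form $f\in H_k$ has the expansion
\begin{equation}\label{fourier}
f(z)=a_f(1)\sum_{n\ge1}\lambda_f(n)(4\pi n)^{(k-1)/2}e^{2\pi inz},\qquad |a_f(1)|^2=\frac{2\pi^2}{\Gamma(k)L_f}.
\end{equation}
The $\lambda_f(n)$ are real, are $O(n^\eps)$, and satisfy $\lambda_f(m)\lambda_f(n)=\sum_{\ell\mid(m,n)}\lambda_f(mn/\ell^2)$; see \cite[Section 2]{ILS00}. For $\Re s>1$ we have $L(s,\sym^2f)=\zeta(2s)\sum_n\lambda_f(n^2)n^{-s}$. The function
\[
\Lambda_f(s)=\pi^{-s/2}\Gamma\Big(\frac{s+1}2\Big)(2\pi)^{-s}\Gamma(s+k-1)L(s,\sym^2f)
\]
is entire, decays rapidly in vertical strips, and satisfies $\Lambda_f(s)=\Lambda_f(1-s)$; see \cite{Shi75} and \cite[Section 3]{ILS00}.

For an integer matrix $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $N\ge1$ and $y>0$, put
\begin{equation}\label{wdef}
w_M(y)=\frac{a+d+i(cy-b/y)}{2\sqrt N},\quad\text{so that}\quad |w_M(y)|^2=1+\frac{(a-d)^2+(cy+b/y)^2}{4N}.
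\end{equation}
Let $k\ge4$ be even. The formula for the kernel of the $N$-th Hecke operator \cite[Theorem 1]{Zag76}, with both variables equal to $iy$, is
\begin{equation}\label{kernel}
\sum_{f\in H_k}\lambda_f(N)\,y^k|f(iy)|^2=\frac{k-1}{8\pi\sqrt N}\sum_{\det M=N}w_M(y)^{-k}.
\end{equation}
The series converges absolutely and locally uniformly. The Eichler--Selberg formula \cite[Theorem 2]{Zag76} for $N=n^2$ is
\begin{equation}\label{trace}
\sum_{f\in H_k}\lambda_f(n^2)=\frac{k-1}{12n}-\sum_{|t|<2n}\frac{\sin((k-1)\theta_t)}{2n\sin\theta_t}H(4n^2-t^2)-\frac12\sum_{\substack{ad=n^2\\a,d\ge1}}\Big(\frac{\min(a,d)}n\Big)^{k-1},
\end{equation}
where $\theta_t=\arccos(t/2n)$ and $H(D)\ll D$ is the Hurwitz class number. We use \eqref{trace} only to find the average of $L_f$.

\subsection{Reduction to Sums of Hecke Eigenvalues}
Define
\[
\Phi_0(s)=\Big(\frac2{\sqrt\pi}\Big)^s\Gamma\Big(1+\frac s2\Big)\frac{(2s+1)\zeta(2+2s)}{s(s+1)},\qquad \Phi_\nu(s)=\tilde\psi_\nu(s)\zeta(1+s)\quad(\nu=1,2).
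\]
These functions decay rapidly in vertical strips. Their only possible pole in $\Re s>-1$ (in the whole plane if $\nu=1,2$) is a simple one at $s=0$, with residue $R_0=\zeta(2)$ and $R_\nu=\tilde\psi_\nu(0)=\frac\pi3\E(\psi_\nu)$ respectively. For $\nu=0,1,2$ and $r,y>0$ put
\[
W_\nu(k,r)=\frac1{2\pi i}\int_{(1/2)}\Phi_\nu(s)\frac{\Gamma(k+s)}{\Gamma(k)}\frac{ds}{(2\pi r)^{s}},\qquad G_\nu(y)=\frac1{2\pi i}\int_{(1/2)}\Phi_\nu(s)y^sds.
\]
For $\nu=1,2$ we have
\begin{equation}\label{lipschitz}
W_\nu(k,r)=\int_0^\infty\psi_\nu(y)\sum_{\ell\ge1}\frac{(2\pi\ell ry)^ke^{-2\pi\ell ry}}{\ell\,\Gamma(k)}\frac{dy}y=\int_0^\infty\psi_\nu(y)\sum_{b\in\mathbb Z}\Big(1-\frac{ib}{ry}\Big)^{-k}\frac{dy}y.
\end{equation}
The first equality follows from $\psi_\nu(y)=\frac1{2\pi i}\int_{(1/2)}\tilde\psi_\nu(s)y^sds$. The second is Lipschitz's formula $\sum_b(\tau+b)^{-k}=\frac{(-2\pi i)^k}{\Gamma(k)}\sum_{\ell\ge1}\ell^{k-1}e^{2\pi i\ell\tau}$ at $\tau=iry$.

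\begin{lem}\label{expansion}
For $f\in H_k$ we have
\[
L_f\mu_f(\psi_2)=\frac\pi2\sum_{m,n\ge1}\frac{\lambda_f(mn)}{\sqrt{mn}}\rho_{m,n}^kW_2(k,m+n),\qquad
L_f=\sum_{n\ge1}\frac{\lambda_f(n^2)}nW_0(k,2n).
\]
\end{lem}
\begin{proof}
By \eqref{fourier},
\[
L_f\,y^k|f(iy)|^2=\frac\pi2\sum_{m,n\ge1}\frac{\lambda_f(m)\lambda_f(n)}{\sqrt{mn}}\rho_{m,n}^k\frac{(2\pi(m+n)y)^ke^{-2\pi(m+n)y}}{\Gamma(k)}.
\]
Apply the Hecke relation and replace $(m,n)$ by $(\ell m,\ell n)$, which leaves $\rho_{m,n}$ unchanged. The first identity now follows from \eqref{lipschitz}.

Next let $J=\frac1{2\pi i}\int_{(1)}\Lambda_f(1+s)\big(\frac1s+\frac1{s+1}\big)ds$. Moving the contour to $\Re s=-2$ and substituting $s\mapsto-1-s$ gives $J=2\Lambda_f(1)-J$, so $\Lambda_f(1)=J$. Inserting the Dirichlet series in $J$ gives the second identity.
\end{proof}

\begin{lem}\label{weights}
For $\nu=0,1,2$, every integer $j\ge0$ and every $\sigma>0$,
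\begin{align}
\Delta^jW_\nu(k,r)&\ll K^{-j}(K/r)^\sigma,\label{W1}\\
W_\nu(k,r)&=R_\nu+O\big((r/K)^{1-\eps}\big),\label{W2}\\
W_\nu(k,r)&=G_\nu\big(k/(2\pi r)\big)+O\big((Kr)^{-1/2}\big).\label{W3}
\end{align}
Moreover $W_\nu(k,r)$, $G_\nu(y)$ and $yG_\nu'(y)$ are bounded.
\end{lem}
\begin{proof}
We have $|\Gamma(k+s)|\le\Gamma(k+\Re s)$ and
\[
\Delta^j\frac{\Gamma(k+s)}{\Gamma(k)}=s(s-1)\cdots(s-j+1)\frac{\Gamma(k+s)}{\Gamma(k+j)}.
\]
So the line $\Re s=\sigma$ gives \eqref{W1}, and the line $\Re s=-1+\eps$ gives \eqref{W2}. Together they show that $W_\nu$ is bounded. On $\Re s=1/2$ we have $\Gamma(k+s)/\Gamma(k)=k^s(1+O(|s|^2/k))$, by Stirling's formula if $|s|\le\sqrt k$ and trivially otherwise. This gives \eqref{W3}. To bound $G_\nu$ use the lines $\Re s=\pm1/2$, and to bound $yG_\nu'$ use $\Re s=0$.
\end{proof}

\subsection{Cancellation in the Hecke Kernel}
We say that $g\colon\mathbb Z\to\mathbb C$ is \emph{flat of size $Y$} if $g(k)=0$ unless $(k-1)/K\in\supp h$, and $\Delta^jg\ll YK^{-j}$ for every $j\ge0$. For such $g$ and $|w|\ge1$, summation by parts gives $(w-1)^j\sum_kg(k)w^{-k}=\sum_k\Delta^jg(k)w^{-k}\ll YK^{1-j}$. Applying this to $w$ and to $-w$, we get for every $A>0$
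\begin{equation}\label{parts}
\sum_{k\text{ even}}g(k)w^{-k}\ll YK(1+K|\Im w|)^{-A}.
\end{equation}
We also note that, by Bernoulli's inequality,
\begin{equation}\label{bernoulli}
(1+x)^{-k/4}\ll(1+Kx)^{-A}\qquad(x\ge0).
\end{equation}

\begin{lem}\label{cancellation}
Let $g$ be flat of size $Y$ and let $\det M=N\ge1$. For every $A>0$,
\[
I_M(g):=\sum_{k\text{ even}}g(k)\int_0^\infty\psi_1(y)w_M(y)^{-k}\frac{dy}y\ll YK\Big(1+\frac{K(a-d)^2+K^2(b^2+c^2)}N\Big)^{-A}.
\]
\end{lem}
\begin{proof}
By \eqref{wdef} and \eqref{bernoulli} we have $I_M(g)\ll YK(1+K(a-d)^2/N)^{-A}$. It therefore suffices to show that $I_M(g)\ll YKZ^{-j}$ for all $j\geq0$ whenever $Z:=K(|b|+|c|)/\sqrt N\ge1$.

If $bc\le0$, then $|cy-b/y|\gg|b|+|c|$ on $\supp\psi_1$. Thus $K|\Im w_M(y)|\gg Z$, and \eqref{parts} applies.

If $bc>0$, then $(cy+b/y)^{-1}$ and each of its derivatives are $O((|b|+|c|)^{-1})$ on $\supp\psi_1$. We integrate by parts $j$ times, using
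\[
w_M(y)^{-\kappa}=\frac{2i\sqrt N}{(\kappa-1)(cy+b/y)}\;y\frac d{dy}w_M(y)^{1-\kappa}\qquad(\kappa=k,k-1,\dots,k-j+1).
\]
Since $|w_M(y)|\ge1$, the integral is $O(Z^{-j})$ for each $k$.
\end{proof}

\subsection{Variance Computation}
By Lemma \ref{expansion}, both $L_f\mu_f(\psi_2)$ and $L_f$ have the form
\[
T_f=\sum_{m,n\ge1}\frac{\lambda_f(mn)}{\sqrt{mn}}\rho_{m,n}^kv_{m,n}(k),
\]
with $v_{m,n}(k)=\frac\pi2W_2(k,m+n)$ and $v_{m,n}(k)=1_{m=n}W_0(k,m+n)$ respectively. We treat the two cases together. From \eqref{kernel} we get the exact identity
\begin{equation}\label{geometric}
\sumh\sum_{f\in H_k}T_f\,\mu_f(\psi_1)=\sum_{m,n\ge1}\ \sum_{\det M=mn}I_M(g_{m,n})=\mathcal D+\mathcal{OD},
\end{equation}
where
\[
g_{m,n}(k)=h\Big(\frac{k-1}K\Big)\frac{k-1}{8\pi mn}\rho_{m,n}^kv_{m,n}(k).
\]
The diagonal $\mathcal D$ consists of the terms with $bc=0$ and $|a+d|=m+n$. The off-diagonal $\mathcal{OD}$ consists of all other terms.

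\subsection{Evaluating the Diagonal}
\begin{lem}\label{diagonal}
We have
\[
\mathcal D=\sumh\frac{k-1}{4\pi}\sum_{m,n\ge1}(2-1_{m=n})\frac{\rho_{m,n}^{2k}}{mn}v_{m,n}(k)\big(2W_1(k,m+n)-R_1\big).
\]
\end{lem}
\begin{proof}
In a diagonal term $ad=mn$, so $(a,d)=\pm(m,n)$ or $\pm(n,m)$. These are $2(2-1_{m=n})$ pairs. As $k$ is even, $M$ and $-M$ contribute equally, and we may take $a+d=m+n=:r$. Then
\[
w_M(y)^{-k}=\rho_{m,n}^k\Big(1+\frac{i(cy-b/y)}r\Big)^{-k}.
\]
Integrate against $\psi_1(y)dy/y$. By \eqref{lipschitz}, the matrices with $c=0$ give $\rho_{m,n}^kW_1(k,r)$. Those with $b=0$ give the same, by the substitution $y\mapsto1/y$. The matrix with $b=c=0$ has been counted twice, and it gives $\rho_{m,n}^kR_1$.
\end{proof}

When $T_f=L_f\mu_f(\psi_2)$, the terms with $m\ne n$ in Lemma \ref{diagonal} add up to $\sumh D_k$, where
\[
D_k=\frac{k-1}2\sum_{m>n\ge1}\frac{\rho_{m,n}^{2k}}{mn}U(m+n),\qquad U(r)=W_2(k,r)\big(2W_1(k,r)-R_1\big).
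\]

\begin{lem}\label{mainterm}
We have
\[
D_k=\frac{\sqrt{\pi k}}2\Big[R_1R_2\Big(\frac{\log k}2+\frac{3\gamma}2-\log4\pi\Big)+2B(\psi_1,\psi_2)\Big]+O(K^\eps).
\]
\end{lem}
\begin{proof}
With $r=m+n$, $q=m-n$ and $x_+=\max(x,0)$,
\[
D_k=2\sum_{\substack{q,r\ge1\\r\equiv q\ (2)}}(k-1)\Big(1-\frac{q^2}{r^2}\Big)_+^{k-1}\frac{U(r)}{r^2}.
\]
Put $P=G_2\cdot(2G_1-R_1)$. By Lemma \ref{weights}, $U(r)\ll(K/r)^{1/2}$ and $U(r)=P(\frac k{2\pi r})+O((Kr)^{-1/2})$. Also $(k-1)(1-x)_+^{k-1}=ke^{-kx}+O(e^{-kx/2})$ for $x\ge0$. These two replacements cost
\[
\ll\sum_{r\ge1}\frac{(K/r)^{1/2}}{r^2}\sum_{q\ge1}e^{-kq^2/(2r^2)}\ll\sum_{r\ge1}r^{-3/2}\ll1,
\]
and turn the summand into $F_q(r)=kr^{-2}e^{-kq^2/r^2}P(\frac k{2\pi r})$. Since $P(y)$ and $yP'(y)$ are bounded, $F_q'(r)\ll kr^{-3}e^{-kq^2/(2r^2)}$. So $F_q$ has total variation $O(q^{-2})$, and
\begin{equation}\label{integral}
D_k=\sum_{q\ge1}\int_0^\infty F_q(r)\,dr+O(1).
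\end{equation}

Now write $P=R_1G_2+2(G_1-R_1)G_2$. Represent $G_1-R_1$ by its integral on the line $-1/2$, and the factor $G_2$ next to it by its integral on the line $1$. This gives
\[
P(y)=\frac1{2\pi i}\int_{(1/2)}\big(R_1\Phi_2(s)+2C(s)\big)y^sds,\qquad C(s)=\frac1{2\pi i}\int_{(1)}\Phi_1(s-u)\Phi_2(u)\,du.
\]
The function $C$ is holomorphic and rapidly decaying in $-1\le\Re s\le1/2$, and $C(0)=B(\psi_1,\psi_2)$. As $\int_0^\infty r^{-2-s}e^{-kq^2/r^2}dr=\frac12\Gamma(\frac{1+s}2)(q\sqrt k)^{-1-s}$, formula \eqref{integral} becomes
\[
D_k=\frac{\sqrt k}2\cdot\frac1{2\pi i}\int_{(1/2)}\big(R_1\tilde\psi_2(s)\zeta(1+s)+2C(s)\big)\zeta(1+s)\Gamma\Big(\frac{1+s}2\Big)\Big(\frac{\sqrt k}{2\pi}\Big)^sds+O(1).
\]
Move the contour to $\Re s=-1+\eps$, where it contributes $O(K^\eps)$. The only pole crossed is at $s=0$. Its residue gives the stated main term, because $\tilde\psi_2$ is even, $\zeta(1+s)=s^{-1}+\gamma+O(|s|)$, and
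\[
\Gamma\Big(\frac{1+s}2\Big)\Big(\frac{\sqrt k}{2\pi}\Big)^s=\sqrt\pi\Big(1+\Big(\frac{\log k}2-\frac\gamma2-\log4\pi\Big)s+\cdots\Big).\qedhere
\]
\end{proof}

\subsection{Bounding the Off-Diagonal}
\begin{lem}\label{offdiagonal}
We have $\mathcal{OD}\ll K^{1+\eps}$.
\end{lem}
\begin{proof}
To a term of \eqref{geometric} attach the integers $N=mn$ and
\[
t=a+d,\qquad p=a-d,\qquad r=m+n,\qquad q=m-n,
\]
and put $Q=K(p^2+q^2)+K^2(b^2+c^2)$. Then $r^2=4N+q^2$, and $\det M=N$ says that
\begin{equation}\label{quadric}
t^2-r^2=p^2-q^2+4bc.
\end{equation}
In particular, terms with $Q=0$ are diagonal. Since $\rho=\rho_{m,n}$ satisfies $\rho^{-2}=1+q^2/(4N)$, we get from \eqref{bernoulli}
\[
\Delta^j\rho^k=(\rho-1)^j\rho^k\ll K^{-j}\rho^{k/2}\ll K^{-j}(1+Kq^2/N)^{-A}.
\]
By \eqref{W1} and the product rule for differences, $g_{m,n}$ is flat of size $\frac KN(K/r)^\sigma(1+Kq^2/N)^{-A}$. Lemma \ref{cancellation} now gives, for all $\sigma,A>0$,
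\begin{equation}\label{termbound}
I_M(g_{m,n})\ll\frac{K^2}N\Big(\frac K{\sqrt N}\Big)^\sigma\Big(1+\frac QN\Big)^{-A}.
\end{equation}

At most two terms share the same $(N,p,q,b,c)$, and $\sum_{p,q,b,c}(1+Q/N)^{-3}\ll N^2$. Taking $\sigma$ large, we see that the terms with $N>K^{2+\eps}$ contribute $O(1)$. Taking $A$ large, so do the other terms with $Q>NK^\eps$. In the remaining off-diagonal terms
\[
|b|,|c|\le K^\eps,\qquad|p|,|q|\le K^{1/2+\eps},\qquad r\ll K^{1+\eps},\qquad I_M(g_{m,n})\ll K^{2+2\eps}/Q,
\]
the last by \eqref{termbound} with $\sigma=\eps$. There are two cases.

Suppose that $|t|\ne r$. For given $p,q,b,c$, both sides of \eqref{quadric} are a fixed nonzero integer, so the divisor bound leaves $O(K^\eps)$ pairs $(t,r)$. Since $Q\neq0$, we have $Q\gg K(1+p^2+q^2)$. These terms therefore contribute
\[
\ll K^{1+5\eps}\sum_{|p|,|q|\le K}\frac1{1+p^2+q^2}\ll K^{1+6\eps}.
\]

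Suppose that $|t|=r$, so that $bc\ne0$. Then $Q\ge K^2$, and each term is $O(K^{2\eps})$. By \eqref{quadric} we have $q^2-p^2=4bc\ne0$, which leaves $O(K^{3\eps})$ quadruples $(p,q,b,c)$. There are $O(K^{1+\eps})$ values of $r$, so these terms also contribute $O(K^{1+6\eps})$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\subsection{An Auxiliary Lemma}
To subtract the means we need the total weight of the family. Put $\mathcal N=\zeta(2)^2\sumh\frac{k-1}{12}$.

\begin{lem}\label{mass}
We have $\sumh\sum_{f\in H_k}L_f=\mathcal N+O(K^{1+\eps})$.
\end{lem}
\begin{proof}
Insert the series for $L_f$ from Lemma \ref{expansion}. By \eqref{W1} we may restrict to $n\le K^{3/2}$ at a cost of $O(1)$. Now apply \eqref{trace}. By \eqref{W2}, its first term contributes
\[
\sumh\frac{k-1}{12}\sum_{n\le K^{3/2}}\frac{W_0(k,2n)}{n^2}=\mathcal N+O(K^{1+\eps}).
\]
In its second term $\sin\theta_t\ge(2n)^{-1/2}\gg K^{-3/4}$. The sequence $h(\frac{k-1}K)W_0(k,2n)$ is flat of size $K/n$, so \eqref{parts} with $w=e^{\pm i\theta_t}$ and $A$ large shows that this term contributes $O(1)$. The last term of \eqref{trace} is $O(n^{\eps/2})$ and contributes $O(K^{1+\eps})$.
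\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{mainthm}]
It remains to evaluate the terms $m=n$ in Lemma \ref{diagonal}. By \eqref{W2} and the boundedness of the weights,
\[
\sum_{n\ge1}\frac{W_\nu(k,2n)\big(2W_1(k,2n)-R_1\big)}{n^2}=\zeta(2)R_\nu R_1+O(K^{-1+\eps})\qquad(\nu=0,2).
\]
Since $\zeta(2)=\pi^2/6$, we have
\[
\frac{\zeta(2)R_0R_1}{4\pi}=\frac{\zeta(2)^2}{12}\E(\psi_1),\qquad\frac\pi2\cdot\frac{\zeta(2)R_2R_1}{4\pi}=\frac{\zeta(2)^2}{12}\E(\psi_1)\E(\psi_2).
\]
For the two choices of $T_f$, identity \eqref{geometric} and Lemmas \ref{diagonal} and \ref{offdiagonal} thus give
\begin{align*}
\sumh\sum_{f\in H_k}L_f\mu_f(\psi_1)\mu_f(\psi_2)&=\E(\psi_1)\E(\psi_2)\mathcal N+\sumh D_k+O(K^{1+\eps}),\\
\sumh\sum_{f\in H_k}L_f\mu_f(\psi_1)&=\E(\psi_1)\mathcal N+O(K^{1+\eps}).
\end{align*}
The second formula holds equally for $\psi_2$. Expand the product in $V(\psi_1,\psi_2)$, and use these formulas together with Lemma \ref{mass}. The four multiples of $\mathcal N$ cancel, leaving
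\[
V(\psi_1,\psi_2)=\sumh D_k+O(K^{1+\eps}).
\]
Finally, insert Lemma \ref{mainterm}. For $F(k)=\sqrt k$ and $F(k)=\sqrt k\log k$ we have
\[
\sumh F(k)=\frac K2\int_0^\infty h(t)F(Kt)\,dt+O(K^{1/2}\log K),
\]
and the theorem follows.
\end{proof}

\end{document}
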